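\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\half}{\tfrac12}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\bf The limits of universal entanglement in noncommutative quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the helicity entanglement generated at tree level in massless noncommutative QED depends on the space-space noncommutativity matrix $\omega$. For $\gamma\gamma\to n\gamma$ with opposite incoming helicities, it was known that there is no dependence if $n=2$. We show that there is none if $n=3$, and that there is dependence for every $n\geq4$. For $n=3$ we obtain the three-tangle in closed form. Its maximum is $0.9028\ldots$, so a GHZ state is never produced, while a W state is produced if and only if the event is symmetric and transverse to the beams. Our argument also shows that in ordinary Yang--Mills theory the colour independence of entanglement, and of phase-independent magic, fails from four outgoing gluons on. Finally, we solve the scattering of two zero charge fermions of opposite helicity for arbitrary incoming momenta $p_1,p_2$. If $p_1\omega p_2\in2\pi\mathbb Z$, the concurrence is that of gluon scattering. Otherwise, at all but finitely many polar angles, it takes every value between $0$ and $1$ as the azimuth varies.
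\end{abstract}

\section{Introduction}

On Moyal spacetime the coordinates are operators with a constant commutator,
\[
[X^\mu,X^\nu]=i\omega^{\mu\nu}.
\]
Such relations model the limit that gravity is expected to place on the localization of events \cite{DFR}. They also describe the world volume of a D-brane in a constant $B$-field \cite{SW}. In a field theory they amount to multiplying fields with the $\star$-product, which acts on plane waves as
\begin{equation}
e^{ik\cdot x}\star e^{il\cdot x}=e^{-\frac i2 k\omega l}\,e^{i(k+l)\cdot x},\qquad k\omega l\equiv k_\mu\omega^{\mu\nu}l_\nu .
\label{star}
\end{equation}
The $U(1)$ gauge theory built with this product, noncommutative QED, resembles a non-abelian theory \cite{Szabo}. Its photons scatter at tree level, and they couple to fermions of zero charge.

The helicity entanglement created in a collision was studied for ordinary QED in \cite{CLRR} and for gluons in \cite{NCL,LMS}. Two gluons of opposite helicity, scattered through an angle $\theta$, emerge with concurrence
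\begin{equation}
\Delta_0(\theta)=\frac{2\tan^4(\theta/2)}{1+\tan^8(\theta/2)}
\label{Delta0}
\end{equation}
whatever their colours \cite{NCL}. Chu and Kharel \cite{CK} have since constructed the helicity states produced by five-gluon amplitudes. They found that colour also cancels from a phase-independent measure of magic, and left open whether this is true in general. Three-particle entanglement has been examined in other settings too, among them positronium decay \cite{ALP}, the Bethe--Heitler process \cite{CGHS} and cosmological three-point functions \cite{CK2}.

The noncommutative problem was posed by Martin \cite{Martin}. He showed that (\ref{Delta0}) holds for $\gamma\gamma\to\gamma\gamma$, and for zero charge fermions that collide head-on. He also gave an example of a fermion collision at right angles in which the concurrence depends on $\omega$ and vanishes at some azimuths when $\theta=\pi/2$. He did not treat more than two outgoing particles, nor did he analyze the fermion concurrence for general beams.

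Our purpose is to find exactly how far the independence of $\omega$ extends. For photons we shall show that it holds up to three outgoing particles and fails for any larger number. The three-photon case rests on the same factorization as the five-gluon result of \cite{CK}. We go on to classify the entanglement of that state and to find its extremal configurations. The failure at higher multiplicity has a counterpart for gluons, which answers the question of \cite{CK} in the negative. For fermions we shall show that the single number $p_1\omega p_2$ decides between two behaviours. Either the concurrence is (\ref{Delta0}), or it sweeps the whole interval $[0,1]$ at all but finitely many polar angles.

We keep the terminology of \cite{Martin}. The laboratory frame is one in which $\omega^{0i}=0$, and a collision is head-on if its total three-momentum vanishes there. Scattering angles always refer to the zero-momentum frame. We call the entanglement of a process \emph{universal} if, at any fixed momenta, the final states obtained for different $\omega$ are related by one-particle unitary transformations. Points where all the amplitudes vanish produce no final state and are excluded.

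Section 2 fixes the model and the kinematics. Section 3 deals with photons and gluons, and section 4 with fermions. Section 5 contains the conclusions.

\section{Massless noncommutative QED and its kinematics}

The action is
\begin{equation}
S=\int d^4x\,\Big(-\tfrac14F_{\mu\nu}F^{\mu\nu}+i\bar\psi\gamma^\mu\big(\partial_\mu\psi-ie[A_\mu,\psi]_\star\big)\Big),
\label{action}
\end{equation}
where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-ie[A_\mu,A_\nu]_\star$ and $\psi$ is a Dirac field. The metric is mostly minus. We take $\omega^{0i}=0$, as perturbative unitarity requires \cite{GM}, and put $\omega^{ij}=\epsilon^{ijk}B^k$. In the laboratory frame, then,
\begin{equation}
p\omega q=\vec B\cdot(\vec p\times\vec q\,).
\end{equation}
Up to a phase, the vertex at which a fermion goes from $p$ to $p'$ is $2e\sin(\half p\omega p')\gamma^\mu$.

The incoming momenta are $p_1,p_2$, with $s=2p_1\cdot p_2$. We decompose the outgoing momenta $p_3,\dots,p_{n+2}$ as
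\begin{equation}
p_j=x_jp_1+y_jp_2+p_{j\perp},\qquad |p_{j\perp}|^2=x_jy_js,\qquad \sum_jx_j=\sum_jy_j=1,
\label{sudakov}
\end{equation}
with $p_{j\perp}$ orthogonal to $p_1$ and $p_2$. We assume that no two of the $n+2$ momenta are collinear. Then $x_j,y_j>0$, and no tree-level propagator is on shell.

At fixed momenta, the helicity amplitudes are the components of an $n$-qubit state, which we normalize. For $n=2$ its entanglement is measured by the concurrence $\Delta=2|C_{++}C_{--}-C_{+-}C_{-+}|$.

For $n=3$ we use the one-particle density matrices $\rho_j$ and the three-tangle $\tau$ \cite{CKW}, which equals $1$ for the GHZ state. The following facts are from \cite{DVC}. A state with all $\det\rho_j>0$ is genuinely tripartite entangled. It belongs to the GHZ class if $\tau>0$ and to the W class if $\tau=0$. In the latter case one-particle unitaries bring it to the form
\begin{equation}
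\sqrt{\lambda_0}\,\ket{{+}{+}{+}}+\sqrt{\lambda_3}\,\ket{{-}{+}{+}}+\sqrt{\lambda_4}\,\ket{{+}{-}{+}}+\sqrt{\lambda_5}\,\ket{{+}{+}{-}} .
\label{Wform}
\end{equation}
For this state $\sum_j\det\rho_j=2(\lambda_3\lambda_4+\lambda_4\lambda_5+\lambda_5\lambda_3)\le2/3$. Equality holds only for $\lambda_3=\lambda_4=\lambda_5=1/3$, which is the W state.

\section{Entanglement through $\gamma\gamma\to n\gamma$ scattering}

Let us regard all legs as outgoing, so that $k_1=-p_1$, $k_2=-p_2$, $k_j=p_j$, and the helicities of legs 1 and 2 are reversed. The tree amplitude is a sum over cyclic orderings of the legs. Each term is the colour-ordered gluon amplitude $A$ times the phase $\exp(-\frac i2\sum_{i<j}k_i\omega k_j)$ of that ordering \cite{HHJ}.

This phase is the trace of a $\star$-product of plane waves, so it plays the role of a colour trace. The Kleiss--Kuijf relations \cite{KK} turn the traces into nested commutators, exactly as in \cite{DDM}. By (\ref{star}), each commutator gives a sine. Up to a constant factor,
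\begin{equation}
\mathcal M_n=\sum_\sigma c_\sigma\,A(1,\sigma_1,\dots,\sigma_n,2),\qquad
c_\sigma=\prod_{r=1}^n2\sin\big[\half(k_1+k_{\sigma_1}+\dots+k_{\sigma_{r-1}})\,\omega\,k_{\sigma_r}\big],
\label{DDM}
\end{equation}
where $\sigma$ runs over the orderings of the outgoing photons. The $c_\sigma$ are real and bounded, and they contain all the dependence on $\omega$.

We use the spinor conventions of \cite{Dixon}. The amplitude $A$ vanishes unless at least two legs have each helicity. If only legs $i,j$ are negative, the Parke--Taylor formula \cite{PT} gives $\mathcal M_n=\an{ij}^4F$, again up to a common constant, with
\begin{equation}
F=\sum_\sigma\frac{c_\sigma}{\an{1\sigma_1}\an{\sigma_1\sigma_2}\cdots\an{\sigma_n2}\an{21}}\equiv|F|\,e^{i\chi}.
\label{F}
\end{equation}
If only legs $i,j$ are positive, then $\mathcal M_n=[ij]^4F^*$, because the momenta and the $c_\sigma$ are real.

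\subsection{Two and three outgoing photons}

For $n=2$ the factor $F$ cancels from the state. With opposite incoming helicities the two amplitudes are in the ratio $u^2:t^2$, which gives (\ref{Delta0}), as in \cite{Martin}.

For $n=3$ every non-zero amplitude is of one of the two types above. Let $\ket j$ be the state in which only photon $j$ has negative helicity, and $\ket{\bar\jmath}$ the state in which only photon $j$ has positive helicity. Incoming helicities $(+,-)$ lead to
\begin{equation}
\Psi(\chi)=\frac1{\sqrt N}\sum_{j=3}^5\big(e^{i\chi}a_j\ket j+e^{-i\chi}b_j\ket{\bar\jmath}\big),\qquad
a_j=\frac{\an{1j}^4}{s^2},\quad b_j=\frac{[2j]^4}{s^2}.
\label{Psi}
\end{equation}
Here $|a_j|=y_j^2$, $|b_j|=x_j^2$ and $N=\sum_j(x_j^4+y_j^4)$. Incoming helicities $(+,+)$ lead to a state proportional to
\begin{equation}
e^{i\chi}\an{12}^4\ket{{+}{+}{+}}+e^{-i\chi}\big([45]^4\ket3+[53]^4\ket4+[34]^4\ket5\big).
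\label{Psipp}
\end{equation}
The other two cases are analogous. Let $U(\chi)=\mathrm{diag}(e^{i\chi},e^{-i\chi})$, which rotates the plane of polarization of one photon. Up to an overall phase, each of these states is obtained from its value at $\chi=0$ by applying $U(\chi)^{\otimes3}$.

Hence \emph{the entanglement generated in $\gamma\gamma\to3\gamma$ is universal, for any beams and any incoming helicities.} The only effect of $\omega$ on the state is a common rotation of the three polarizations.

\subsection{The entanglement of three photons}

The state (\ref{Psipp}) has the form (\ref{Wform}) with non-zero coefficients. So equal incoming helicities, which generate no entanglement for $n=2$, always give a state of the W class for $n=3$.

Let us turn to (\ref{Psi}), where we may now set $\chi=0$. Define $z_j=\an{1j}[j2]/s$. This is $p_{j\perp}/\sqrt s$ written as a complex number, and
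\begin{equation}
a_jb_j=z_j^4,\qquad |z_j|^2=x_jy_j,\qquad z_3+z_4+z_5=0.
\end{equation}
We arrange the coefficients in a matrix whose rows are labelled by $h_3=\pm$ and whose columns are labelled by $(h_4h_5)=({+}{+}),({-}{+}),({+}{-}),({-}{-})$:
\[
\begin{pmatrix}0&a_4&a_5&b_3\\ a_3&b_5&b_4&0\end{pmatrix}.
\]
The sum of the squared moduli of its $2\times2$ minors gives
\begin{equation}
N^2\det\rho_3=y_3^4(y_4^4+y_5^4)+x_3^4(x_4^4+x_5^4)+|z_3|^8+|z_4^4-z_5^4|^2>0,
\label{detrho}
\end{equation}
and similarly for $\rho_4$ and $\rho_5$. The state is therefore always genuinely tripartite entangled.

When the $\ket{{+}{+}{+}}$ and $\ket{{-}{-}{-}}$ components vanish, the formula of \cite{CKW} reduces to $\tau=4|D|/N^2$, with
\begin{align*}
D&=\sum_j(a_jb_j)^2-2\sum_{j<k}a_jb_ja_kb_k\\
&=-(z_3^2+z_4^2+z_5^2)(z_4^2+z_5^2-z_3^2)(z_5^2+z_3^2-z_4^2)(z_3^2+z_4^2-z_5^2).
\end{align*}
Momentum conservation gives $z_4^2+z_5^2-z_3^2=-2z_4z_5$, and likewise for the last two factors. Thus
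\begin{equation}
\tau=\frac{32\,|z_3z_4z_5|^2\,\big|z_3^2+z_4^2+z_5^2\big|}{\big[\sum_j(x_j^4+y_j^4)\big]^2}.
\label{tau}
\end{equation}

Let us find out when a W state is produced. The tangle vanishes if and only if $\sum z_j^2=0$. Since also $\sum z_j=0$, this means that the $z_j$ are the three cube roots of a number $z_0^3$: the transverse momenta form an equilateral triangle. In that case $|z_j^4-z_k^4|^2=3|z_0|^8$. Put $X=\sum x_j^4$ and $Y=\sum y_j^4$. The Cauchy--Schwarz inequality gives $XY\ge9|z_0|^8$, so (\ref{detrho}) yields
\[
N^2\sum_j\det\rho_j=2\sum_{j<k}(x_j^4x_k^4+y_j^4y_k^4)+12|z_0|^8\le\tfrac23(X^2+Y^2)+\tfrac43XY=\tfrac23N^2 .
\]
Equality holds exactly when all $x_j=y_j=1/3$.

We call an event \emph{transverse} if $x_j=y_j$ for all $j$, so that the photons come out perpendicular to the beams in the zero-momentum frame. We call it \emph{symmetric} if their energies are also equal. By the remark after (\ref{Wform}), \emph{the final state is the W state, up to one-particle unitaries, if and only if the event is symmetric.}

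Next we maximize $\tau$. Let $\mu_j=|z_j|^2$. We have $N\ge2\sum\mu_j^2$, with equality only for transverse events. Using $2\,\mathrm{Re}(z_3z_4^*)=\mu_5-\mu_3-\mu_4$ and its permutations, one finds $|\sum z_j^2|^2=4(\sum\mu_j^2-\sum_{j<k}\mu_j\mu_k)$. Therefore
\begin{equation}
\tau\le\frac{16\,\mu_3\mu_4\mu_5\,\big(\sum\mu_j^2-\sum_{j<k}\mu_j\mu_k\big)^{1/2}}{\big(\sum\mu_j^2\big)^2}.
\label{taubound}
\end{equation}
Write $\mu_j=\bar\mu+2\varrho\cos(\vartheta+2\pi j/3)$ with $\varrho\ge0$. Positivity of the $\mu_j$ implies $\bar\mu>\varrho$. The only factor of (\ref{taubound}) that depends on $\vartheta$ is $\mu_3\mu_4\mu_5=\bar\mu^3-3\bar\mu\varrho^2+2\varrho^3\cos3\vartheta$. It is largest when the $\mu_j$ are in the ratio $1:1:\xi$, with $\xi=(\bar\mu+2\varrho)/(\bar\mu-\varrho)\ge1$.

The bound then becomes $16\xi(\xi-1)/(\xi^2+2)^2$. The derivative of this function has the sign of $-(2\xi^3-3\xi^2-4\xi+2)$. The cubic is negative at $\xi=1$ and convex beyond, so it has a single root $\xi_*>1$. We conclude that
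\begin{equation}
\tau\le\tau_{\max}=\frac{16\,\xi_*(\xi_*-1)}{(\xi_*^2+2)^2}=0.9028\ldots,\qquad \xi_*=2.2020\ldots
\label{taumax}
\end{equation}
As $\xi_*<4$, the lengths $1,1,\sqrt{\xi_*}$ form a triangle. So \emph{the maximum (\ref{taumax}) is attained exactly by the transverse events with energies in the ratio $1:1:\sqrt{\xi_*}$, and the GHZ state is never produced.}

\subsection{Transverse events in a head-on collision}

We must check that $F$ does not vanish identically on these extremal events. We shall also need its phase. Take a head-on collision along the third axis and a transverse event with azimuths $\phi_j$, and put $w_j=e^{i\phi_j}$.

Up to their normalizations, the spinors of legs $1$, $2$ and $j$ are $(1,0)$, $(0,1)$ and $(1,w_j)$. The normalizations enter all terms of (\ref{F}) in the same way. Hence, with a non-zero factor that does not depend on the $c_\sigma$,
\begin{equation}
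F\propto\sum_{(jkl)}c_{jkl}D_{jkl},\qquad D_{jkl}=\frac{w_kw_l}{(w_k-w_j)(w_l-w_k)} .
\label{FD}
\end{equation}
Partial fractions give
\begin{equation}
\sum_{(jkl)}D_{jkl}=1,\qquad D_{jkl}-D_{lkj}=-i\nu_k,\qquad
\nu_k=\half\Big(\cot\tfrac{\phi_k-\phi_j}2+\cot\tfrac{\phi_l-\phi_k}2\Big),
\label{Did}
\end{equation}
where in the last two formulas $(jkl)$ is a cyclic permutation of $(345)$. The number $\nu_k$ is non-zero because $\phi_j\neq\phi_l$.

Define $\gamma_j=\half k_1\omega k_j$ and $\beta=\half k_3\omega k_4=\half k_4\omega k_5=\half k_5\omega k_3$. The $\gamma_j$ add up to zero and depend only on the transverse part of $\vec B$, whereas $\beta$ is a non-zero multiple of $B^3$. From (\ref{DDM}), $c_{jkl}=8\sin\gamma_j\sin(\gamma_k\pm\beta)\sin\gamma_l$, with the upper sign for cyclic permutations. Thus
\begin{equation}
F\propto\cos\beta\,\sin\gamma_3\sin\gamma_4\sin\gamma_5-i\sin\beta\sum_{\rm cyclic}\nu_k\sin\gamma_j\cos\gamma_k\sin\gamma_l .
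\end{equation}
This is non-zero for generic $\vec B$, as one sees by taking $\beta=0$. So the W state and the value $\tau_{\max}$ are indeed produced.

For the symmetric event with $\phi_j=2\pi j/3$, all $\nu_k=1/\sqrt3$, and $\sum\gamma_j=0$ gives
\begin{equation}
F\propto\cos\beta\,\sin\gamma_3\sin\gamma_4\sin\gamma_5+\frac i{\sqrt3}\,\sin\beta\,\big(1-\cos\gamma_3\cos\gamma_4\cos\gamma_5\big).
\label{Fsym}
\end{equation}
Fix the $\gamma_j$ so that no $\sin\gamma_j$ vanishes, and vary $B^3$. Then $F$ describes an ellipse around the origin, and $\chi$ takes every value.

\subsection{Four or more outgoing photons}

We shall now show that universality fails for every $n\ge4$, already for head-on beams of helicities $(+,-)$. The quantity we follow is the purity $\Pi=\tr\rho_{34}^2$ of photons 3 and 4, which is invariant under one-particle unitaries. The idea is that the rotation $U(\chi)$ affects the entanglement once a photon splits in two, because the plane of the splitting provides a reference direction.

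Start from an $n$-photon event and replace its last photon, of momentum $P$, by two photons $q,q'$. Let their energy fractions be $\zeta$ and $1-\zeta$, their opening angle $\varepsilon$, and the unit normal to their plane $\hat e$. The other outgoing momenta recoil by at most $O(\varepsilon)$.

View $A$ as a vector in the space of outgoing helicities. Collinear factorization \cite{Dixon} states that
\begin{equation}
A(\dots,q,q',\dots)=\frac{V\,A(\dots,P,\dots)}{\sqrt{\zeta(1-\zeta)}\,|\an{qq'}|}+O(1).
\label{coll}
\end{equation}
The singular term changes sign when the order of $q$ and $q'$ is reversed, and amplitudes in which they are not adjacent are $O(1)$. The map $V$ acts on the helicity of $P$ by
\begin{equation}
\begin{aligned}
V\ket+&=e^{-i\psi}\ket{{+}{+}}+e^{i\psi}\big(\zeta^2\ket{{+}{-}}+(1-\zeta)^2\ket{{-}{+}}\big),\\
V\ket-&=e^{i\psi}\ket{{-}{-}}+e^{-i\psi}\big((1-\zeta)^2\ket{{+}{-}}+\zeta^2\ket{{-}{+}}\big).
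\end{aligned}
\label{V}
\end{equation}
Here $\psi$ is the limiting phase of $\an{qq'}$. It can be given any value by turning the plane about $\vec P$.

For any angles $\eta,\eta',\kappa$ one has
\[
\sin\eta\,\sin(\eta'+\kappa)-\sin\eta'\,\sin(\eta-\kappa)=\sin\kappa\,\sin(\eta+\eta').
\]
Applied to (\ref{DDM}), this gives $c_{\dots qq'\dots}-c_{\dots q'q\dots}=2\sin(\half q\omega q')\,c_{\dots(q+q')\dots}$. Consequently
\begin{equation}
\mathcal M_{n+1}=\frac{2\sin(\half q\omega q')}{\sqrt{\zeta(1-\zeta)}\,|\an{qq'}|}\;V\sum_\sigma c'_\sigma\,A(1,\sigma,2)+O(1),
\label{Mcoll}
\end{equation}
where $c'_\sigma$ is the $n$-photon coefficient evaluated on the recoiled momenta, with $P$ replaced by $q+q'$. The remainder is bounded uniformly in $\vec B$, since the coefficients in (\ref{DDM}) are.

At fixed $\vec B$ the sine in (\ref{Mcoll}) cancels the collinear pole, and the first term does not dominate. We must let $\vec B$ grow without disturbing the $n$-photon process. By Dirichlet's theorem on simultaneous approximation, there is a sequence $L\to\infty$ along which all the numbers $L\,\hat e\cdot(\vec k_i\times\vec k_j)$ of the unsplit event tend to zero modulo $4\pi$. Given any $\vec B_0$, set
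\begin{equation}
\vec B=\vec B_0+L\,\hat e,\qquad\varepsilon=L^{-2}.
\label{seq}
\end{equation}
The recoil changes the phases by $O(L\varepsilon)$, which tends to zero. Hence $c'_\sigma\to c_\sigma(\vec B_0)$. Moreover $q\omega q'$ is of exact order $L\varepsilon$ and $|\an{qq'}|$ of exact order $\varepsilon$, so the prefactor in (\ref{Mcoll}) grows like $L$.

It follows that, if $\mathcal M_n(\vec B_0)\ne0$, the normalized $(n+1)$-photon state tends to the normalized state $V\mathcal M_n(\vec B_0)$, up to a phase. The sequence of momenta does not depend on $\vec B_0$.

We apply this to the symmetric event with $\zeta=1/2$. There (\ref{Psi}) is a W state, so $\det\rho_5=2/9$, and both diagonal entries of $\rho_5$ equal $1/2$. Since $\rho_5(\chi)=U(\chi)\rho_5(0)U(\chi)^\dagger$, we have
\[
\rho_5=\frac16\begin{pmatrix}3&e^{i(2\chi+\chi_0)}\\ e^{-i(2\chi+\chi_0)}&3\end{pmatrix},\qquad
V^\dagger V=\frac18\begin{pmatrix}9&e^{-2i\psi}\\ e^{2i\psi}&9\end{pmatrix},
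\]
with a constant $\chi_0$. The limiting state is pure, so $\rho_{34}$ has the same non-zero eigenvalues as $V\rho_5V^\dagger/\tr(V^\dagger V\rho_5)$. There are two of them, with sum $1$ and product $\det(V^\dagger V)\det\rho_5/[\tr(V^\dagger V\rho_5)]^2$. Therefore
\begin{equation}
\Pi\;\longrightarrow\;1-\frac{320}{(27+\cos\Theta)^2},\qquad\Theta=2\chi(\vec B_0)+2\psi+\chi_0 .
\label{purity}
\end{equation}
By (\ref{Fsym}) there are two vectors $\vec B_0$ with $F\neq0$ for which $\cos\Theta=1$ and $\cos\Theta=-1$. For large $L$ they give two values of $\vec B$ with different purities at the same four-photon momenta. This settles $n=4$.

For larger $n$ we use induction. Suppose that $\Pi$ differs for two values of $\vec B$ at some $n$-photon event, and split the last photon. As $\zeta\to0$, (\ref{V}) becomes
\begin{equation}
V\ket h\to\big(e^{-i\psi}\ket++e^{i\psi}\ket-\big)\otimes\ket h ,
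\label{soft}
\end{equation}
which leaves $\rho_{34}$ unchanged. Choose first $\zeta$ small and then $L$ large in (\ref{seq}), with the two given values as $\vec B_0$. The two purities then still differ for $n+1$ photons.

By continuity the difference persists on an open set of momenta. Large $\vec B$ was only a device of the proof. At fixed momenta $\Pi$ is a ratio of real-analytic functions on $\mathbb R^3$, so if it were constant on an open set of $\vec B$ it would be constant everywhere.

We have shown that \emph{for every $n\ge4$ there is an open set of outgoing momenta at which $\Pi$ is non-constant on every open set of $\vec B$, however close to $\vec B=0$. The entanglement generated in $\gamma\gamma\to n\gamma$ from opposite helicities is thus universal if and only if $n\le3$.}

\subsection{Gluons in ordinary spacetime}

For gluons of definite colours, (\ref{DDM}) holds with $c_\sigma$ a chain of structure constants \cite{DDM}. These are real, so subsections 3.1 and 3.2 apply unchanged. In (\ref{Mcoll}) the Jacobi identity produces a structure constant in place of the sine, and the limit $\varepsilon\to0$ alone gives the state $V\mathcal M_n$.

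Choose the colours in an $SU(2)$ subgroup, with $f^{abc}=\epsilon^{abc}$, and consider a transverse event. We compare two assignments of colours to the legs $(1,2;3,4,5)$.
\begin{itemize}
\item For the colours $(1,2;3,3,3)$ all $c_\sigma$ are equal and non-zero. By (\ref{FD}) and (\ref{Did}), $F\propto\pm1$.
\item For the colours $(3,3;1,2,3)$ only $c_{453}=-c_{354}$ is non-zero, so $F\propto\pm i\nu_5$.
\end{itemize}
The two values of $\chi$ differ by $\pi/2$ modulo $\pi$. In both cases gluon 5 has colour 3, and we split it into colours 1 and 2. For the symmetric event and a suitable $\psi$, the two assignments give $\cos\Theta=\pm1$ in (\ref{purity}), and hence different purities. Induction on $n$ proceeds as before.

The same two assignments decide the question raised in \cite{CK}. The phase-independent magic of an $n$-qubit state is $-\ln\mathcal P$, where $\mathcal P$ is the sum $2^{-n}\sum_O\an{O}^4$ over Pauli strings $O$, averaged over the phases of the helicity basis. The function $\mathcal P$ is continuous, and it is multiplicative on product states.

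Let gluon 5 of the transverse event become soft. Then $a_5,b_5\to0$ and $z_3^4-z_4^4\to0$. So (\ref{Psi}) approaches a Bell state of gluons 3 and 4 times a linearly polarized gluon 5, and the polarizations for the two assignments are orthogonal. Split gluon 5 with $\zeta=1/2$ in a suitable plane. Up to rephasings, (\ref{V}) gives the two pair states
\[
\tfrac1{\sqrt2}\big(\ket{{+}{+}}+\ket{{-}{-}}\big),\qquad
\tfrac1{\sqrt{10}}\big(2\ket{{+}{+}}+\ket{{+}{-}}+\ket{{-}{+}}+2\ket{{-}{-}}\big).
\]
Their only non-trivial Pauli expectation values are $\an{XX}=1$, $\an{ZZ}=-\an{YY}=v$ and $\an{XI}=\an{IX}=v'$, with $(v,v')=(1,0)$ and $(3/5,4/5)$ respectively. Averaging over the two phases gives
\[
\mathcal P=\tfrac14\Big[1+v^4+\tfrac32v'^4+\tfrac9{16}(1+v^4)+\tfrac38v^2\Big],
\]
which is $7/8$ for the first state and $3143/5000$ for the second. By (\ref{soft}), further splittings with $\zeta\to0$ multiply both values by the same factor.

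Hence \emph{in $SU(N)$ Yang--Mills theory, both the entanglement and the phase-independent magic generated in $gg\to ng$ from opposite helicities depend on colour for every $n\ge4$.}

\section{Entanglement through fermion-fermion scattering with arbitrary beams}

Consider two zero charge fermions with helicities $(+,-)$ and arbitrary momenta. Helicity is conserved along each fermion line. The $t$-channel diagram therefore gives the final helicities $(+,-)$, and the $u$-channel diagram gives $(-,+)$. Each is the massless M\o ller amplitude multiplied by two sines \cite{Martin}:
\begin{equation}
|\mathcal M[{+}{-};{+}{-}]|=8e^2\Big|C_t\,\frac ut\Big|,\qquad|\mathcal M[{+}{-};{-}{+}]|=8e^2\Big|C_u\,\frac tu\Big|,
\end{equation}
where $C_t=\sin(\half p_1\omega p_3)\sin(\half p_2\omega p_4)$ and $C_u=\sin(\half p_1\omega p_4)\sin(\half p_2\omega p_3)$.

Let $y=\sin^2(\theta/2)$, with $0<\theta<\pi$. Then $p_3=(1-y)p_1+yp_2+p_\perp$, and the direction of $p_\perp$ is the azimuth $\phi$. Introduce
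\begin{equation}
\begin{aligned}
\delta&=\half p_1\omega p_2,\\
\alpha&=\half p_1\omega p_3=\delta y+\half p_1\omega p_\perp=\delta y+r\sqrt{y(1-y)}\,\cos(\phi-\phi_0),\\
\alpha'&=-\half p_2\omega p_4=\delta y+\half p_2\omega p_\perp=\delta y+r'\sqrt{y(1-y)}\,\cos(\phi-\phi_0').
\end{aligned}
\label{alphas}
\end{equation}
The constants $r,r'\ge0$ and $\phi_0,\phi_0'$ depend only on $\omega$ and the beams. Momentum conservation gives
\begin{equation}
C_t=-\sin\alpha\,\sin\alpha',\qquad C_u=-\sin(\delta-\alpha)\sin(\delta-\alpha'),
\label{CtCu}
\end{equation}
and the concurrence is
\begin{equation}
\Delta=\frac{2R}{1+R^2},\qquad R=\Big(\frac{1-y}y\Big)^2\,\Big|\frac{C_t}{C_u}\Big| .
\label{R}
\end{equation}
There are two cases, according to whether $\sin\delta$ vanishes.

\subsection{Beams with $p_1\omega p_2\in2\pi\mathbb Z$}

If $\delta\in\pi\mathbb Z$, then (\ref{CtCu}) gives $C_t=C_u$. So \emph{$\Delta=\Delta_0(\theta)$ wherever there is scattering, and the entanglement is maximal if and only if $\theta=\pi/2$.}

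This case includes the head-on collisions of \cite{Martin}. It also includes all beams that are coplanar with $\vec B$ in the laboratory and, for any other beam directions, a discrete series of values of the product of the beam energies.

\subsection{All other beams}

Let $\sin\delta\ne0$. We shall show that $\Delta$ takes every value in $[0,1]$ on all but finitely many of the cones $\theta=\text{constant}$.

We begin with a consequence of $\omega^{0i}=0$. Decompose the four-velocity of the laboratory as $W=W_1p_1+W_2p_2+W_\perp$. It is timelike, so $W_1W_2\,s>|W_\perp|^2$. It also satisfies $p\omega W=0$ for every $p$, and in particular
\begin{equation}
p_1\omega W_\perp=-2\delta W_2,\qquad p_2\omega W_\perp=2\delta W_1 .
\label{W}
\end{equation}
By (\ref{alphas}), the left-hand sides are bounded in modulus by $2r|W_\perp|/\sqrt s$ and $2r'|W_\perp|/\sqrt s$. Multiplying the two relations gives $0<\delta^2W_1W_2\le rr'|W_\perp|^2/s$. Therefore
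\begin{equation}
rr'>\delta^2 .
\label{rr}
\end{equation}
As (\ref{CtCu}) is symmetric in $\alpha$ and $\alpha'$, we may assume $r>|\delta|$.

Next we locate the directions in which there is no scattering. Since $\sin\delta\neq0$, the equations $C_t=C_u=0$ require one of $\alpha,\alpha'$ to lie in $\pi\mathbb Z$ and the other in $\delta+\pi\mathbb Z$. Both are bounded, so this leaves finitely many pairs $(\alpha,\alpha')$.

Now $\alpha$ and $\alpha'$ are affine functions of the unit vector along $\vec p_3$ in the zero-momentum frame. Their gradients have the same non-zero component $-\delta/2$ along the beam, so they can be parallel only if they are equal. That would imply $p_1\omega W_\perp=p_2\omega W_\perp$ and, by (\ref{W}), $W_1=-W_2$, which is impossible. Each pair $(\alpha,\alpha')$ thus fixes a line, and this line meets the unit sphere at most twice. So there are only finitely many directions without scattering.

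Fix a cone that contains none of them. On it $R$ is a continuous function of $\phi$ with values in $[0,\infty]$. Exchanging the outgoing fermions sends $y$ to $1-y$ and $R$ to $1/R$, so we may assume $y\le1/2$. Then
\begin{equation}
r\sqrt{y(1-y)}>|\delta|\,y .
\label{amp}
\end{equation}
By (\ref{alphas}), $\alpha$ vanishes at some azimuth, and there $R=0$.

It remains to find an azimuth with $R\ge1$. If $\alpha$ or $\alpha'$ takes a value in $\delta+\pi\mathbb Z$ on the cone, then $R=\infty$ at that point. Suppose that neither does. Then the function
\[
g(\eta)=\frac{\sin\eta}{\sin(\delta-\eta)},\qquad \frac{dg}{d\eta}=\frac{\sin\delta}{\sin^2(\delta-\eta)},
\]
is finite and monotonic on the range of $\alpha$ and on the range of $\alpha'$. The range of $\alpha$ must be shorter than $\pi$, so (\ref{amp}) gives $|\delta|y<\pi/2$.

For $0<\eta_0\le\pi/2$ and $\eta\ge\eta_0$ one has $|\sin\eta|/\eta\le\sin\eta_0/\eta_0$. With $\eta_0=|\delta|y$ and $\eta=|\delta|(1-y)$, this reads
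\begin{equation}
|g(\delta y)|\ge\frac y{1-y}.
\label{gb}
\end{equation}
At the two opposite azimuths $\phi_0\pm\pi/2$ we have $\alpha=\delta y$, while the two values of $\alpha'$ lie symmetrically about $\delta y$. Because $g$ is monotonic, at one of these azimuths $|g(\alpha')|\ge|g(\delta y)|$. There, by (\ref{R}) and (\ref{gb}),
\[
R=\Big(\frac{1-y}y\Big)^2|g(\alpha)\,g(\alpha')|\ge1 .
\]

By continuity, $R$ takes all values in $[0,1]$ on the cone, and so does $\Delta$. Hence \emph{if $p_1\omega p_2\notin2\pi\mathbb Z$, then at any energy, and at all but finitely many polar angles, the concurrence takes every value in $[0,1]$ as the azimuth varies.} In particular, both product states and Bell states are produced arbitrarily close to the forward direction.

\subsection{Beams at right angles}

Let us revisit the example of \cite{Martin}, with $\vec p_{1,2}=E(0,1,\pm1)/\sqrt2$. In the laboratory frame,
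\[
\vec p_3=\frac E{\sqrt2}\big(\sin\theta\cos\phi,\;1+\sqrt2\sin\theta\sin\phi,\;\cos\theta\big).
\]
Thus $\delta=-E^2B^1/2$, and
\begin{equation}
\begin{aligned}
\alpha&=\tfrac14E^2\big[B^1(\cos\theta-1-\sqrt2\sin\theta\sin\phi)+(B^2-B^3)\sin\theta\cos\phi\big],\\
\alpha'&=\tfrac14E^2\big[B^1(\cos\theta-1+\sqrt2\sin\theta\sin\phi)-(B^2+B^3)\sin\theta\cos\phi\big].
\end{aligned}
\end{equation}
The arXiv version of \cite{Martin} has $\sin\phi$ where we find $\cos\phi$.

The choice made there is $\vec B=(1,1,1)/(\sqrt3\Lambda_{\rm nc}^2)$. At $\theta=\pi/2$ and low energy, the concurrence then has eight zeros, rather than the four reported there. They solve $\sqrt2\sin\phi=\pm1$ or $\sqrt2\sin\phi-2\cos\phi=\pm1$. When $E^2/\Lambda_{\rm nc}^2$ is a multiple of $2\sqrt3\,\pi$, subsection 4.1 applies instead, and $\Delta=1$ at $\theta=\pi/2$ wherever there is scattering.

\section{Conclusions}

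The tree-level entanglement generated in noncommutative QED is independent of $\omega$ only within sharp limits. For photons the limit is one of multiplicity. With three outgoing photons, $\omega$ only rotates their polarizations. Opposite incoming helicities then give a genuinely tripartite state with three-tangle (\ref{tau}), which can be a W state but never a GHZ state. With four or more photons the entanglement depends on $\omega$. The colour independence of entanglement and magic in gluon scattering ends at the same multiplicity.

For fermions the limit is set by the beams. The gluon concurrence is recovered if and only if $p_1\omega p_2\in2\pi\mathbb Z$. For all other beams, every amount of entanglement is produced at all but finitely many polar angles.

All these results concern tree amplitudes at fixed momenta. For $n\ge4$ we have proved that the dependence on $\omega$ is present at arbitrarily small $\omega$, but not that it survives at leading order as $\omega\to0$. That question remains open, as does the effect of loops.

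\end{document}
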